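\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}~}

\title{Morrey Sequence Spaces: approximation numbers and eigenvalues for compact embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider compact embeddings $A_1\hookrightarrow A_2$ of smoothness Morrey spaces on a bounded Lipschitz domain. For all $0<p_i\le u_i<\infty$ and all sufficiently large differences of smoothness we determine, up to logarithmic factors, the approximation numbers of the embedding and the optimal decay of the eigenvalues of operators mapping $A_2$ into $A_1$. Both rates are governed by one explicit min-max exponent. It describes the least norm of a matrix of determinant one between two finite-dimensional Morrey sequence spaces. In contrast to the $\ell_p$ case, self-adjoint approximations can miss the optimal error by a power of the dimension.
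\end{abstract}

\section*{Introduction}
Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. For $i=1,2$ let $A_i$ be a Besov-Morrey space $\mathcal N^{s_i}_{u_i,p_i,q_i}(\Omega)$ or a Triebel-Lizorkin-Morrey space $\mathcal E^{s_i}_{u_i,p_i,q_i}(\Omega)$. It is known when $\id:A_1\to A_2$ is compact, cf.\ \cite{HS13,HSe}. One then asks how well $\id$ can be approximated by operators of finite rank, and what its compactness implies for eigenvalues. For $p_i=u_i$ this is a classical subject \cite{ET,Koe,Pie}.

Wavelets reduce such questions to the finite-dimensional Morrey sequence spaces $m^N_{u,p}$. Haroske and Skrzypczak \cite{HS} estimated the norms of their embeddings and the entropy numbers of large index, and pointed to other measures of compactness. The entropy numbers of $\id$ were then studied in \cite{HSe}, and recently for generalised spaces in \cite{Liu}. For large $s_1-s_2$ they behave like $k^{-(s_1-s_2)/d}$, so they do not see the Morrey parameters. For the approximation numbers $a_k(\id)$ the literature contains special cases \cite{YHMSY,HS19,GHS}, obtained mainly by embeddings and interpolation. The difficulty is that $m^N_{u,p}$ is not rearrangement invariant.

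In Section~\ref{s1} we define an exponent $\omega=\omega(u_1,p_1;u_2,p_2)$. Put
\begin{equation}\label{delta}
\omega^*=\omega(u_2,p_2;u_1,p_1),\qquad \delta=\frac{s_1-s_2}{d}-\frac1{u_1}+\frac1{u_2}.
\end{equation}
Our main results are Theorems~\ref{T-app} and~\ref{T-eig}. They say that for all $0<p_i\le u_i<\infty$ and all $\delta$ above an explicit threshold,
\[
a_k(\id)\ \approx\ k^{-\delta+\omega}\qquad\text{and}\qquad
\sup_{\|T:A_2\to A_1\|\le1}|\lambda_k(\id\circ T)|\ \approx\ k^{-\delta-\omega^*},
\]
up to powers of $\log k$. Rates of a new form occur. For instance, if $p_1=p_2=1$, $u_1<2$ and $u_1\le u_2\le 2u_1$, then
\[
a_k(\id)\ \approx\ k^{-\frac{s_1-s_2}{d}+\frac12\left(1-\frac{u_1}{u_2}\right)}.
\]
We do not determine the logarithmic factors, nor, in general, the rates below the thresholds.

In Section~\ref{s2} we bound the singular values of any matrix acting between two Morrey sequence spaces. In Section~\ref{s3} we construct orthogonal matrices which attain this bound. They are products of random block rotations and random shears of binary digits. In Section~\ref{s4} we convert any product of Haar distributed matrices into an approximation of the identity of small rank, and show that self-adjoint approximations are not sufficient. Section~\ref{s5} deals with the function spaces.

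The use of random matrices for widths goes back to Kashin and Gluskin, cf.\ \cite{Glu}. Malykhin and Ryutin \cite{MR} used the idea of spreading one block over many blocks for Kolmogorov widths in mixed norms. Our second family of shears rests on random Cantor measures with optimal Fourier decay, in the spirit of Salem and Kahane \cite{Kah}.

\section{Finite dimensional Morrey sequence spaces}\label{s1}
\subsection{Preliminaries}
Let $N=2^n$, $n\ge1$, and $[N]=\{0,\dots,N-1\}$. An \emph{interval} is always a dyadic interval $\{l2^t,\dots,(l+1)2^t-1\}$. We write $\|\cdot\|_t$ for the $\ell_t$ quasi-norm and $a_+=\max(a,0)$. The notation $a\lesssim b$ means $a\le Cb$, and $a\la b$ means $a\le Cn^Cb$, where $C$ depends only on the parameters of the spaces. The two-sided versions are $\sim$ and $\approx$. As usual,
\[
a_k(T)=\inf\{\|T-R\|:\ \operatorname{rank}R<k\}.
\]
The singular values of a matrix are $\sigma_1(T)\ge\sigma_2(T)\ge\dots$. Eigenvalues $\lambda_k(T)$ are ordered by decreasing modulus, repeated according to algebraic multiplicity, and continued by zeros if necessary.

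For $0<p\le u<\infty$ let $m^N_{u,p}$ be $\mathbb C^N$ with the quasi-norm
\[
\|x|m^N_{u,p}\|=\max_{I\subset[N]}|I|^{\frac1u-\frac1p}\|x1_I\|_p .
\]
If $N=2^{jd}$, this is the space $m^{2^{jd}}_{u,p}$ of \cite[Section~5]{HS}, up to constants independent of $j$. Indeed, interlacing the binary digits of the $d$ coordinates turns dyadic cubes into intervals, and each interval lies in the image of a cube at most $2^d$ times as large.

In Sections~\ref{s1}--\ref{s4} we write $(u,p)=(u_1,p_1)$, $(v,r)=(u_2,p_2)$, $X=m^N_{u,p}$, $Y=m^N_{v,r}$ and $\|T\|=\|T:X\to Y\|$. We put
\[
\alpha=1-\frac pu,\quad \beta=1-\frac rv,\quad w=\max(p,r),\quad \bar p=\max(p,1),\quad \underline r=\min(r,1),
\]
\[
\iota=\frac1v-\frac{1-\alpha}{w},\qquad \gamma=\frac12-\frac{1-\alpha}{\bar p},\qquad
\gamma'=\max\Big\{\gamma,\ \frac{\alpha}{(1-\alpha)v}-\frac12\Big\}.
\]
Note that $\iota=(\alpha-\beta)/r$ if $p\le r$. For $f\ge0$ let $f(I)=\sum_{j\in I}f(j)$ and $[f]_\alpha=\max_I|I|^{-\alpha}f(I)$. Thus $\|x|X\|^p=[|x|^p]_\alpha$ and $\|x|Y\|^r=[|x|^r]_\beta$. H\"older's inequality gives $\|x\|_\infty\le\|x|X\|\le\|x\|_u$ and
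\begin{equation}\label{elem}
\|x1_I\|_t\le |I|^{\frac1t-\frac{1-\alpha}{\max(p,t)}}\,\|x|X\|,\qquad 0<t<\infty .
\end{equation}
In particular $\id_N:X\to Y$ satisfies $\|\id_N\|\le N^{\iota_+}$, cf.\ \cite{HS}.

\begin{lemma}\label{L-sum}
Let $0\le a\le1\le\lambda$. Let $F=\sum_lf_l$ be a finite sum of independent non-negative random functions on $[N]$ with $[f_l]_a\le1$ and $[\E F]_a\le\lambda$. Then $\E[F]_a^t\le C_t(\lambda n)^t$ for every $t>0$.
\end{lemma}

\begin{proof}
Since $e^x\le1+2x$ on $[0,1]$, we have $\E\exp(|I|^{-a}F(I))\le e^{2\lambda}$. There are fewer than $2N$ intervals. Hence $[F]_a$ exceeds $2\lambda+\ln(2N)+s$ with probability at most $e^{-s}$.
\end{proof}

\begin{remark}\label{R-bar}
Let $\bar X$ be the Morrey sequence space with the same $\alpha$ as $X$ and with $\bar p$ in place of $p$. By \eqref{elem}, $\|x|\bar X\|\le\|x|X\|$. Conversely, let $p<1$ and $\|x|\bar X\|\le1$. Then $x=\E(1_J\operatorname{sgn}x)$, where $J$ contains each $j$ independently with probability $|x_j|$, and $\E\|1_J|X\|\la1$ by Lemma~\ref{L-sum}. So a linear map into a normed space has the same norm on $X$ and on $\bar X$ in the sense of $\approx$.
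\end{remark}

\subsection{The exponent}
\begin{definition}\label{D-om}
We define $\omega=\omega(u,p;v,r)$ as follows.
\begin{itemize}
\item[\bfseries(A)] If $p\ge2$, then $\omega=\iota_+$.
\item[\bfseries(B)] If $p<2$ and $r\le2$, then
\[
\omega=\min_{0\le\kappa\le1}\max\Big\{\kappa\gamma',\ \iota+\min(\kappa,1-\alpha)\Big(\frac1w-\frac12\Big)\Big\}.
\]
\item[\bfseries(C)] If $p<2<r$, put $\vartheta=\frac12-\frac1r$. Then $\omega$ is the minimum of $\max\{\omega_1,\omega_2,\omega_3\}$ over the triangle $0\le\mu\le1$, $0\le\rho\le(1-\alpha)(1-\mu)$, where
\[
\omega_1=\mu\gamma+\frac\rho2,\quad
\omega_2=\iota-\vartheta\big(\mu(1-\alpha)+\rho\big),\quad
\omega_3=\iota+\mu\Big(\gamma-\frac\alpha r\Big)+\vartheta\rho .
\]
\end{itemize}
\end{definition}

In all cases $-\frac12\le\omega\le\iota_+\le\frac1r$.

\begin{remark}
If $p=u$ and $r=v$, then $\omega=\max(\frac12-\frac1{\bar p},\frac1r-\frac12)$ for $p<2<r$, and $\omega=(\frac1r-\frac1p)_+$ otherwise. These are the classical exponents. For proper Morrey spaces the minimum is often attained in the interior.

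If $p=r=1$, $u<2$ and $u\le v\le2u$, it is attained at $\kappa=1-\frac uv$, and $\omega=\frac1v-\frac1u+\frac12(1-\frac uv)$. If $(u,p;v,r)=(4,1;5,\frac52)$, then $3\omega_1+20\omega_2+5\omega_3\equiv\frac52$, and $\omega=\frac5{56}$ is attained only at $(\mu,\rho)=(\frac27,\frac1{28})$.
\end{remark}

\section{Singular values}\label{s2}
\begin{theorem}\label{T-sing}
Let $b=2/\underline r$. Every complex $N\times N$ matrix $T$ satisfies
\[
\sigma_l(T)\ \la\ \Big(\frac Nl\Big)^bN^{-\omega}\,\|T\|,\qquad 1\le l\le N .
\]
\end{theorem}

We first treat a regular pattern of large entries. Let $K\in\mathbb N$ and $0<\theta\le1$. A \emph{$(K,\theta)$-pattern} is a set $\Gamma\subset[N]^2$ with at most $K$ elements in each row and each column, and with $|\Gamma|\ge\theta NK$. Put $\Gamma_i=\{j:(i,j)\in\Gamma\}$. We call the row $i$ \emph{full} if $|\Gamma_i|\ge\theta K/2$. There are at least $\theta N/2$ full rows.

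\begin{lemma}\label{L-str}
For every $(K,\theta)$-pattern there are powers of two $M,k_0,k_1$ with $k_0k_1\ga\theta K$, and a set $H$ of $\ga\theta N$ rows, with the following property. For $i\in H$ there is a set $S_i\subset\Gamma_i$ which consists of $k_0$ points in each of $k_1$ intervals of length $M$, and
\[
[1_{S_i}]_\alpha\le\Delta:=2k_0M^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Fix a full row and start with $S=\Gamma_i$. Choose an interval $I$ maximising $|I|^{-\alpha}|S\cap I|$, remove the piece $S\cap I$ from $S$, and repeat until $S$ is empty. Sort the pieces by $M=|I|$ and by the power of two $k_0$ with $k_0\le|S\cap I|<2k_0$. One of these at most $(n+1)^2$ classes contains $\ga\theta K$ points. Its union was contained in $S$ when its first piece was chosen, so its indicator satisfies $[\,\cdot\,]_\alpha\le\Delta$.

Losing a factor of at most four, we keep exactly $k_0$ points in each of $k_1$ pieces, where $k_1$ is a power of two. Finally we take the most frequent triple $(M,k_0,k_1)$ among the full rows.
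\end{proof}

\begin{proposition}\label{P-pat}
If $|T_{ij}|\ge\varepsilon$ on a $(K,\theta)$-pattern, then $\|T\|\ga\theta^b\varepsilon\sqrt K\,N^\omega$.
\end{proposition}

\begin{proof}
If $K>N$, we replace $(K,\theta)$ by $(N,\theta K/N)$, which strengthens the claim. So let $K=N^\kappa$, $0\le\kappa\le1$, and normalise $\varepsilon\sqrt K=1$.

\step1 Each row of $T$ is a functional of norm at most $\|T\|$ on $X$, and $\|1_{\Gamma_i}|\bar X\|\le K^{1/2-\gamma}$. A full row and Remark~\ref{R-bar} give
\begin{equation}\label{row}
\|T\|\ga\theta N^{\kappa\gamma}.
\end{equation}
Applying $T$ to $1_J$ with random signs, we get from Khintchine's inequality that
\begin{equation}\label{kh}
\varepsilon^r\sum_{i\in I}|\Gamma_i\cap J|^{r/2}\lesssim\|T\|^r\,|I|^\beta\,[1_J]_\alpha^{r/p}
\end{equation}
for every set $J$ and every interval $I$. We shall average \eqref{kh} over random sets $J$. A binomial variable $\xi$ with mean $h$ satisfies $\E\xi^{r/2}\gtrsim h$ if $h\le1$, and $\E\xi^{r/2}\gtrsim h^{r/2}$ if $h\ge1$.

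\step2 Let $I=[N]$, and let $J$ contain each point independently with probability $N^{-t}$, where $0\le t\le\min(\kappa,1-\alpha)$. Use the full rows on the left of \eqref{kh}, and Lemma~\ref{L-sum} with $\lambda=N^{1-\alpha-t}$ on the right. This gives
\begin{equation}\label{glob}
\|T\|\ga\theta^bN^{\frac1v-\frac1u+t(\frac1p-\frac12)}.
\end{equation}
In case (A) we have $\gamma\ge0$. So \eqref{row} and \eqref{glob} with $t=0$ settle this case for $r\le p$.

In case (B) we claim that
\begin{equation}\label{B2}
\|T\|\ga\theta^bN^{\iota+\min(\kappa,1-\alpha)(\frac1w-\frac12)}.
\end{equation}
If $r\le p$ or $\kappa\ge1-\alpha$, this is \eqref{glob} with $t=\min(\kappa,1-\alpha)$. Otherwise we use the probability $N^{\alpha-1}\le 1/K$. Then \eqref{kh} yields $\|T\|^r\ga\theta^2\varepsilon^rKN^{\alpha-\beta}$, which implies \eqref{B2}. Together with \eqref{row} this settles case (B) when $\gamma'=\gamma$.

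Let $\gamma'>\gamma$. Then $\frac1v>1-\alpha$, since $\gamma\ge\alpha-\frac12$. If $\kappa\ge1-\alpha$, the exponent in \eqref{B2} equals $\frac1v-\frac{1-\alpha}2\ge\iota_+\ge\omega$, and we are done. If $\kappa<1-\alpha$, put $t_0=K^{\alpha/(1-\alpha)}\le N$. Choose an interval $I$ with $t_0/2<|I|\le t_0$ whose rows contain at least $\theta|I|K$ elements of $\Gamma$. Let $J$ contain each point of $\bigcup_{i\in I}\Gamma_i$ independently with probability $1/K$. For every interval $I'$,
\[
\E|J\cap I'|\le\min(|I'|/K,\,t_0)\le(|I'|/K)^\alpha t_0^{1-\alpha}=|I'|^\alpha .
\]
So \eqref{kh} gives $\|T\|\ga\theta^{1/r}\varepsilon t_0^{1/v}=\theta^{1/r}N^{\kappa\gamma'}$. This completes case (B).

\step3 It remains to consider $r>\max(p,2)$, where $b=2$. By Remark~\ref{R-bar} we may assume $p\ge1$, as $\omega$ does not change. We apply Lemma~\ref{L-str}. For $i\in H$ choose $x^i$ with $|x^i|=1_{S_i}$ and $(Tx^i)_i\ge\varepsilon k_0k_1$. Then
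\begin{equation}\label{t1}
\|T\|\ge\varepsilon k_0k_1\Delta^{-1/p}\ga\theta^{1/2}\mathcal R,\qquad
\mathcal R:=k_1^{1/2}k_0^{1/2-1/p}M^{\alpha/p}.
\end{equation}

Next select the rows of $H$ independently with probability $\eta=N^{\alpha-1}/(k_1M^\alpha)$. Let $x=\sum\pm x^i$ and $G=\sum1_{S_i}$, with sums over the selected rows and independent signs. Put $\lambda=K/(k_0k_1)$, so that $1\le\lambda\la1/\theta$. Since $k_0\le M\le N$, we have for every $j$
\[
\E G(j)\le\eta K=\tfrac12\lambda\Delta N^{\alpha-1}\le\lambda .
\]
Lemma~\ref{L-sum} thus applies to $G/\Delta$ with $a=\alpha$, and to $G$ with $a=1$. As $\|x|X\|^p\le[G]_1^{p-1}[G]_\alpha$, we get $\E\|x|X\|^r\la\lambda^r\Delta^{r/p}$. On the other hand, averaging over the signs shows that $\E\|Tx\|_r^r\ge\eta|H|(\varepsilon k_0k_1)^r$. Hence
\begin{equation}\label{t3}
\|T\|\ga\theta^2\,\mathcal R\,N^\iota\,(k_1M^\alpha)^{-1/r}.
\end{equation}
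If $2\le p<r$, the right-hand side is at least $\theta^2N^\iota$. With \eqref{row} this completes case (A).

\step4 In case (C) put $\eta_0=M^{\alpha-1}$ and $\eta_1=(N/M)^{\alpha-1}$. Define $\mu,\rho$ by $M=N^\mu$ and $N^\rho=\min(k_1,1/\eta_1)$. This point belongs to the triangle. Since $k_0\le M$ and $p<2$, we have $\mathcal R\ge k_1^{1/2}M^\gamma$. So \eqref{t1} and \eqref{t3} give $\|T\|\ga\theta^2N^{\max(\omega_1,\omega_3)}$.

Let $J_0\subset[M]$ and $J_1\subset[N/M]$ contain their points independently with probabilities $\eta_0$ and $\eta_1$, and put $J=J_0+MJ_1$. Then $[1_J]_\alpha\le[1_{J_0}]_\alpha[1_{J_1}]_\alpha$, so $\E[1_J]_\alpha^{r/p}\la1$. The function $t\mapsto t^{r/2}$ is superadditive and convex. Therefore, for $i\in H$,
\[
\E|S_i\cap J|^{r/2}\ge\max\{k_1\eta_1,(k_1\eta_1)^{r/2}\}\,(k_0\eta_0)^{r/2}.
\]
Now \eqref{kh} with $I=[N]$ yields
\[
\|T\|\ga\theta N^{\frac1v-\frac{1-\alpha}2}(N^\rho\eta_1)^{-\vartheta}=\theta N^{\omega_2}.\qedhere
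\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-sing}]
Let $\|T\|=1$, so that $|T_{ij}|\le1$. The entries of modulus at most $N^{-1-|\omega|}$ form a matrix of Euclidean operator norm at most $N^{-\omega}$. The others fall into $h\lesssim n$ classes $\varepsilon<|T_{ij}|\le2\varepsilon$. Put $\theta=l/(2hN)$. By Proposition~\ref{P-pat} there is $\Lambda\la\theta^{-b}N^{-\omega}$ such that no class contains a $(K,\theta)$-pattern with $\varepsilon\sqrt K>\Lambda$.

Fix a class and let $K=\lfloor\Lambda^2/\varepsilon^2\rfloor+1$. Choose a maximal subset $\Gamma$ of the class with at most $K$ elements in each row and column. Then $|\Gamma|<\theta NK$. So altogether fewer than $2\theta N=l/h$ rows and columns contain exactly $K$ elements of $\Gamma$. Delete the entries of the class in these rows and columns. By maximality all its remaining entries belong to $\Gamma$. If $K=1$, none remain. If $K\ge2$, their squared moduli sum to at most $4\varepsilon^2\theta NK\le4\Lambda^2l/h$.

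Summing over the classes, we see that the deleted entries form a matrix of rank less than $l$, and the remaining ones a matrix of Hilbert-Schmidt norm at most $2\Lambda\sqrt l$. Thus $\sigma_{2l-1}(T)\le2\Lambda+N^{-\omega}$ whenever $2l-1\le N$. This implies the theorem.
\end{proof}

\section{Orthogonal matrices of small norm}\label{s3}
\begin{theorem}\label{T-orth}
There is $L\in\mathbb N$, depending only on $u,p,v,r$, with the following property. For every $N$ there are closed subgroups $G_1,\dots,G_L$ of $O(N)$ such that independent Haar distributed $g_l\in G_l$ satisfy
\[
\big(\E\|g_L\cdots g_1\|^{\underline r}\big)^{1/\underline r}\la N^\omega .
\]
\end{theorem}

If $\omega=\iota_+$, and in particular in case (A), we take the trivial group. Otherwise the proof gives $L=1+\lfloor1/\kappa\rfloor$ in case (B) and $L=1+2\lceil\rho/\mu\rceil$ in case (C), for suitable minimisers in Definition~\ref{D-om}. Missing factors are filled with trivial groups.

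Every orthogonal matrix has norm at most $N^{1/v+1/2}$. So we may ignore events of probability $\lesssim N^{-2-1/v}$. We say that their complements hold \emph{with high probability}.

\subsection{Block rotations}
Let $M=2^m\le N$ and $P=N/M$. We write $z+My\in[N]$ as $(z,y)\in[M]\times[P]$. Thus a vector $x$ consists of $P$ blocks $x_y$ of length $M$, and the $i$-th row of a matrix $W$ consists of blocks $W_{i,y}$. A \emph{block rotation} is a Haar distributed element $O$ of the block diagonal group $O(M)^P$. The next lemma uses the well-known comparison of Haar and Gaussian variables, cf.\ \cite{MP}.

\begin{lemma}\label{L-rot}
Let $x\in\mathbb R^N$, and let $W$ consist of some rows of an orthogonal matrix. Put $\varphi(y)=\|x_y\|_2^2/M$ and $\Psi_i=\sum_y\|W_{i,y}\|_2^2\varphi(y)$. Then for $s>0$, with probability at least $1-e^{-s^2/2}$,
\[
\Big\|\Big\{\big(|(WOx)_i|-2\sqrt{n\Psi_i}\big)_+\Big\}_i\Big\|_2\le(1+s)\sqrt{2\max\varphi}.
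\]
\end{lemma}

\begin{proof}
The left-hand side is $\Phi(Ox)$, where $\Phi$ is convex and $1$-Lipschitz on $\mathbb R^N$. Put $c^2=2\max\varphi$. Let $\zeta_y$ be independent standard Gaussian vectors in $\mathbb R^M$, and $\xi_y=\|x_y\|_2\zeta_y/\E\|\zeta_y\|_2$. Since $\E\|\zeta_y\|_2\ge\sqrt{M/2}$, the coordinates of $\xi_y$ have variance at most $2\varphi(y)\le c^2$. So $(W\xi)_i$ has variance at most $2\Psi_i\le c^2$.

A standard Gaussian variable $\zeta$ satisfies $\E(|\zeta|-\sqrt{2n})_+^2\le e^{-n}$. Hence $\E\Phi(\xi)\le c$. Gaussian concentration \cite{Led} gives $\E e^{t\Phi(\xi)}\le e^{tc+t^2c^2/2}$ for $t>0$. The conditional expectation of $\xi$, given the directions of the $\zeta_y$, has the law of $Ox$. By Jensen's inequality the same bound holds for $\Phi(Ox)$, and Markov's inequality concludes the proof.
\end{proof}

Every real $x$ with $\|x\|_\infty\le1$ has a binary expansion
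\begin{equation}\label{bin}
x=\sum_{l\ge0}2^{-l}x^{(l)},\qquad x^{(l)}\in\{0,\pm1\}^N,\quad 2^{-l}|x^{(l)}|\le|x| .
\end{equation}
There are at most $(2N+1)^k$ vectors in $\{0,\pm1\}^N$ with at most $k$ non-zero entries. Apply Lemma~\ref{L-rot} with $W=\id$ and $s=C\sqrt{kn}$ to those with exactly $k$ non-zero entries, all in one block. With high probability all of them satisfy
\begin{equation}\label{chev}
\|(Ox)_y1_B\|_2\la M^{-1/2}\big(\|x_y\|_1+|B|^{1/2}\|x_y\|_2\big),\qquad B\subset[M],\ y\in[P].
\end{equation}
This extends to all $x\in\mathbb C^N$. Indeed, normalise a real block by $\|x_y\|_\infty=1$ and use \eqref{bin}. Each term with $l\le n$ is controlled by the right-hand side, and the other terms together contribute $\la M^{-1/2}$.

From now on we identify integers with vectors over $\F$ through their binary digits, the lowest digit first. Let $V_t$ be the span of the first $t$ digits. The intervals of length $2^t$ are the cosets of $V_t$. A permutation $\Pi$ of $[N]$ acts on vectors by $(\Pi x)_{\Pi i}=x_i$.

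\subsection{The case $p<2$, $r\le2$}
The following permutation scatters each block, but its inverse nearly preserves intervals. It imitates a cyclic shift of the digits.

\begin{lemma}\label{L-shear}
Let $m\ge1$. There are a random permutation $\Pi$ and a random variable $Z\ge1$ with the following properties. The permutation is a product of $k\le n/m$ independent uniform elements of groups of permutations, and $\E Z\le n^k$. For every interval $I$, the set $\Pi^{-1}I$ lies in an interval of $t=\min(|I|,P)$ blocks, and meets each block in at most $Z|I|/t$ points.
\end{lemma}

\begin{proof}
If $m=n$, take the identity. Otherwise write $n=km+m'$ with $1\le m'\le m$. Split the digits into consecutive groups $z_0,\dots,z_k$, all of length $m$ except for the last one, which has length $m'$. For $1\le l\le k$ let $h_l$ replace $z_l$ by $z_l+A_lz_{l-1}$. Here $A_l$ is a uniformly distributed upper triangular matrix over $\F$, diagonal included: the $i$-th input digit influences only the first $i$ output digits. For fixed $l$ these involutions form a group. Put $\Pi=h_k\cdots h_1$. Then
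\begin{align*}
\Pi^{-1}(z_0,\dots,z_k)&=(z_0,\ z_1+A_1z_0,\ \dots,\ z_k+A_kz_{k-1}),\\
\Pi(z_0,0,\dots,0)&=(z_0,\ A_1z_0,\ \dots,\ A_k\cdots A_1z_0).
\end{align*}
The first formula gives $\Pi^{-1}V_i\subset V_{\min(i+m,n)}$, which is the asserted inclusion.

Put $Z=|V_m\cap\Pi^{-1}V_{n-m}|$. By linearity, $|V_m\cap\Pi^{-1}V_i|\le Z\max(1,2^i/P)$, which is the asserted bound on intersections. The vector in the second formula lies in $V_{n-m}$ only if $A_{k-1}\cdots A_1z_0$ belongs to the kernel of the restriction of $A_k$ to the first $m'$ digits. So $Z$ is at most the product of the cardinalities of the kernels of $k$ independent square triangular matrices. Such a matrix annihilates a vector whose last non-zero digit is the $i$-th with probability $2^{-i}$. Hence each kernel has expected cardinality at most $1+m/2\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-orth} in case \textup{(B)}]
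Let $\omega<\iota_+$ and let $\kappa$ be a minimiser. Then $\kappa>0$, and $\iota<0$ because $\omega\ge\iota$. Put $m=\lceil\kappa n\rceil$ and $g=\Pi O$. Let $\Sigma_a(t)$ be the supremum of $(\sum_{y\in\mathcal J}\|x_y\|_a^r)^{1/r}$ over $\|x|X\|\le1$ and intervals $\mathcal J\subset[P]$ of length $t$.

Let $\|x|X\|\le1$, let $I$ be an interval, $t=\min(|I|,P)$ and $\lambda=|I|/t$. By Lemma~\ref{L-shear}, H\"older's inequality and \eqref{chev},
\[
|I|^{-\frac\beta r}\|(gx)1_I\|_r\la Z^{\frac1r}M^{-\frac12}(\lambda t)^{-\frac\beta r}\Big(\lambda^{\frac1r-\frac12}\Sigma_1(t)+\lambda^{\frac1r}\Sigma_2(t)\Big).
\]
Either $\lambda=1$, or $t=P$ and $1\le\lambda\le M$. Both terms are powers of $\lambda$, and $\Sigma_2\le\Sigma_1\le\sqrt M\,\Sigma_2$. Moreover $\E Z^{\underline r/r}\la1$. So it suffices to bound
\[
E_1(t)=M^{-\frac12}t^{-\frac\beta r}\Sigma_1(t)\quad(t\le P)\qquad\text{and}\qquad E_2=M^{\frac1r-\frac12}N^{-\frac\beta r}\Sigma_2(P).
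\]

For $w\le a\le2$, \eqref{elem} gives $\Sigma_2(P)\le\Sigma_a(P)\le P^{\frac1r-\frac1a}N^{\frac\alpha a}$. Hence $E_2\le M^{\frac1a-\frac12}N^{\frac1v-\frac{1-\alpha}a}$. The choices $a=w$ and $a=2$ yield
\[
E_2\lesssim N^{\iota+\min(\kappa,1-\alpha)(\frac1w-\frac12)}\le N^\omega .
\]

Next, $\|x_y\|_1\le M^{\gamma+1/2}\psi(y)^{1/\bar p}$, where $\psi(y)=M^{-\alpha}\|x_y\|_{\bar p}^{\bar p}$ satisfies $[\psi]_\alpha\le1$. We apply \eqref{elem}, with $\bar p$ in place of $p$, to $\psi^{1/\bar p}$ and get
\begin{equation}\label{E1}
E_1(t)\le M^\gamma\, t^{\frac1v-\frac{1-\alpha}{\max(w,1)}}.
\end{equation}
If the exponent of $t$ is non-positive, then $E_1(t)\le M^\gamma$. Otherwise $w<1$, since $\iota<0$, and so $\gamma=\alpha-\frac12$. Put $t_0=M^{\alpha/(1-\alpha)}$. For $t\le t_0$, \eqref{E1} gives $E_1(t)\le M^{-1/2}t_0^{1/v}$. For $t\ge t_0$ we use $\Sigma_1(t)\le\Sigma_w(t)\le t^{\frac1r-\frac1w}(Mt)^{\frac\alpha w}$ and obtain
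\[
E_1(t)\le M^{\frac\alpha w-\frac12}t^\iota\le M^{\frac\alpha w-\frac12}t_0^\iota=M^{-\frac12}t_0^{\frac1v}.
\]
In all cases $E_1(t)\le M^{\gamma'}\lesssim N^\omega$.
\end{proof}

\subsection{The case $p<2<r$}
\begin{proof}[Proof of Theorem~\ref{T-orth} in case \textup{(C)}]
By Remark~\ref{R-bar} we may assume $p\ge1$, so that $\gamma=\frac12-\frac1u$.

\step1 Put $a=\frac{1-\alpha}2$. We show that some minimiser $(\mu,\rho)$ satisfies
\begin{equation}\label{good}
\mu\Big(\frac1v-a\Big)\le\omega,\qquad\text{and}\qquad \rho=0\quad\text{or}\quad(\mu>0\text{ and }r<3).
\end{equation}
The least value of $\omega_2$ is $\omega_2(1,0)=\frac1v-a$. If $\gamma\le0$, then $(1,0)$ minimises all three functions and satisfies \eqref{good}.

Let $\gamma>0$. Then $\omega\ge(\frac1v-a)_+$, which gives the first condition. Take any minimiser $(\mu,\rho)$, and note that
\[
\omega_3(\mu,0)-\omega_2(\mu,0)=\mu\Big(\gamma+a-\frac1r\Big).
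\]
If this is non-negative, then $(\mu,0)$ is a minimiser too, since $\omega_1$ and $\omega_3$ increase with $\rho$. Otherwise $\mu>0$ and $\gamma+a<\frac1r$. If in addition $\gamma\le a$, we pass to $(\mu+\frac\rho{2a},0)$. This keeps $\omega_2$, does not increase $\omega_1$, and gives $\omega_3<\omega_2$. Finally, if $\gamma>a$, then $\gamma\ge\frac12-2a$ implies $\frac1r>\max(2a,\frac12-a)\ge\frac13$.

\step2 Put $m=\lceil\mu n\rceil$. If $\rho=0$, let $\tau=0$, $W=\id$, and let $\nu$ be the unit mass at $0\in\F^{n-m}$. Otherwise put
\[
\tau=\frac\rho{1-\mu}\le1-\alpha,\qquad k=\Big\lceil\frac\rho\mu\Big\rceil,\qquad m_i=\Big\lfloor\frac{\tau(n-m-i)}k\Big\rfloor\le m
\]
for $0\le i\le n-m$. Consider the maps $f:\F^m\to\F^{n-m}$, not necessarily linear, whose $i$-th digit depends only on the first $m_i$ digits of the argument. The permutations $h_f(z,y)=(z,y+f(z))$ form a group. Let $\nu_f$ be the law of $f(z)$ for uniform $z$. With independent uniform maps $f_l$ and block rotations $O_l$ we put
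\[
W=O_kh_{f_k}\cdots O_1h_{f_1},\qquad \nu=\nu_{f_1}*\dots*\nu_{f_k}.
\]
In both cases $M\sim N^\mu$ and $P^\tau\sim N^\rho$. We claim that with high probability the following hold for all intervals $\mathcal J\subset[P]$.
\begin{itemize}
\item[\bfseries(i)] The rows $(z,y)$ of $W$ with $y\in\mathcal J$ are jointly supported in at most $(P/|\mathcal J|)^\tau$ intervals of length $M|\mathcal J|$.
\item[\bfseries(ii)] $\|W_{(z,y),y'}\|_2^2\la\nu(y+y')$ for all $z,y,y'$.
\item[\bfseries(iii)] $\sum_{y\in\mathcal J}(\psi*\nu)(y)^{r/2}\la|\mathcal J|^{\alpha-\tau(r/2-1)}$ for all $\psi\ge0$ with $[\psi]_\alpha\le1$.
\end{itemize}
These are clear for $\rho=0$. Let $\rho>0$ and $|\mathcal J|=2^t$. Each $f_l$ takes at most $2^{m_t}$ values modulo $V_t$, which proves (i).

For (ii), suppose a fixed vector has squared block norms at most $\psi(y)$. By Lemma~\ref{L-rot} for single blocks, after a block rotation its squared entries in block $y$ are $\la\psi(y)/M$ with high probability. After $h_f$ its squared block norms are then $\la\psi*\nu_f$. Applying this $k$ times to each unit vector, along $W^{\top}=h_{f_1}O_1^\top\cdots h_{f_k}O_k^\top$, proves (ii).

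For (iii), condition on the first $m_t$ digits of $z$. This writes $\nu_{f_l}$ as an average of probability measures $\nu_l'$, each carried by a coset of $V_t$. So $\nu$ is an average of measures $\nu'=\nu_1'*\dots*\nu_k'$. Translations preserve intervals. Hence, in estimating $\psi*\nu'$ on $\mathcal J$, we may assume that $\mathcal J=V_t$ and that $\psi$ and all $\nu_l'$ live on $V_t$.

The \emph{level} of a character $\chi$ of $V_t$ is the largest $i\le t$ such that $\chi$ is trivial on $V_i$. If $i<t$, then $\chi$ involves the digit $i+1$ and no lower digit. So $\int\chi\,d\nu_l'$ is the mean of $2^{m_{i+1}-m_t}$ independent signs. By Hoeffding's inequality and a union bound over the $\lesssim nN^2$ relevant choices, with high probability
\[
\Big|\int\chi\,d\nu'\Big|^2\la2^{-\tau(t-i)}
\]
for all $t$, $\nu'$ and $\chi$ of level $i\le t$.

The Fourier components of $\psi$ of level at least $i$ add up to the average of $\psi$ over the cosets of $V_i$. This average is bounded by $2^{i(\alpha-1)}$ and has sum at most $2^{t\alpha}$. Parseval's identity and $\tau\le1-\alpha$ now give
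\[
\sum_{\mathcal J}(\psi*\nu')^2\la\sum_{i=0}^t2^{-\tau(t-i)}2^{i(\alpha-1)+t\alpha}\la|\mathcal J|^{\alpha-\tau}.
\]
By convexity the same holds for $\nu$. Also $\sum_{\mathcal J}\psi*\nu\le|\mathcal J|^\alpha$. Since $1<r/2<2$ by \eqref{good}, H\"older's inequality proves (iii).

\step3 Fix $W$ and $\nu$ satisfying (i)--(iii), and put $g=WO$ with a further independent block rotation. It suffices to estimate $gx$ for all $x\in\{0,\pm c\}^N$ with $\|x|X\|\le1$ and $c=2^{-l}$, $0\le l\le n$. This follows from \eqref{bin}, where the terms with $l>n$ form a geometric series because $\|2^{-n}x^{(l)}|X\|\le1$. With $\varphi$ and $\Psi$ as in Lemma~\ref{L-rot} we have
\[
|gx|\le2\sqrt{n\Psi}+\zeta,\qquad \zeta=\big(|gx|-2\sqrt{n\Psi}\big)_+ .
\]
For an interval $\mathcal J\subset[P]$ let $I$ be the union of its blocks.

We begin with $\Psi$. By \eqref{elem}, $[\varphi]_\alpha\le M^{\alpha-1}$. By (ii), $\Psi_{(z,y)}\la(\varphi*\nu)(y)$. This majorant is constant on blocks, so intervals shorter than a block need not be considered. By (iii) its contribution on $I$ is
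\[
|I|^{-\frac\beta r}\Big(M\sum_{\mathcal J}(\varphi*\nu)^{\frac r2}\Big)^{\frac1r}\la M^{\frac1v-a}\,|\mathcal J|^{\iota-\tau\vartheta}.
\]
For $|\mathcal J|=P$ the last expression is $\sim N^{\omega_2}$. For $|\mathcal J|=1$ it is $\lesssim N^\omega$ by \eqref{good}. Thus $\|\sqrt\Psi\,|Y\|\la N^\omega$.

We turn to $\zeta$. On $I$ it depends only on the restriction of $x$ to the set in (i). This restriction has at most $k'=c^{-p}M^\alpha P^\tau|\mathcal J|^{\alpha-\tau}$ non-zero entries, and $k'\ge1$. Moreover $\max\varphi\le c^2\min(1,c^{-p}M^{\alpha-1})$. Since $1\le p<2$,
\[
\min\big(c^{2-p}M^\alpha,\ c^{2-2p}M^{2\alpha-1}\big)\le M^{2\gamma},
\]
as one sees by distinguishing $c\le M^{-1/u}$ and $c\ge M^{-1/u}$. Apply Lemma~\ref{L-rot} with $s=C\sqrt{k'n}$ to the rows in $I$, and take a union bound over all restrictions, all $c$ and all $\mathcal J$. With high probability, simultaneously for all our vectors $x$,
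\[
\|\zeta1_I\|_2\la\sqrt{k'\max\varphi}\lesssim N^{\omega_1}|\mathcal J|^{(\alpha-\tau)/2}.
\]
The case $|\mathcal J|=1$ gives $\|\zeta\|_\infty\la N^{\omega_1}$, and the same bound for the $\ell_r$ norm on any subset of a block. Consequently $\|\zeta1_I\|_r\la N^{\omega_1}|\mathcal J|^{(\alpha-\tau)/r}$, and
\[
\|\zeta|Y\|\la N^{\omega_1}\max\big(1,P^{(\alpha-\tau)/r}N^{-\beta/r}\big)\sim N^{\max(\omega_1,\omega_3)}\le N^\omega .\qedhere
\]
\end{proof}

\section{Approximation numbers in finite dimensions}\label{s4}
With $L$ from Theorem~\ref{T-orth} we put
\begin{equation}\label{d0}
\delta_0=(L+1)/\underline r .
\end{equation}

\begin{theorem}\label{T-fin}
Let $0<p\le u<\infty$ and $0<r\le v<\infty$. Then
\begin{equation}\label{fin}
a_{N/2}(\id_N)\ \approx\ \min_{|\det T|=1}\|T\|\ \approx\ \min_{T\in O(N)}\|T\|\ \approx\ N^\omega .
\end{equation}
Moreover, for $1\le l\le N$,
\begin{equation}\label{finup}
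a_l(\id_N)\le C\Big(\frac Nl\Big)^{\delta_0}\,l^\omega\,(\log 2l)^C .
\end{equation}
\end{theorem}

\begin{proof}
\step1 By Theorem~\ref{T-sing} and $N^N\le e^NN!$, we have $|\det T|^{1/N}\la N^{-\omega}\|T\|$. Together with Theorem~\ref{T-orth} this determines both minima. If $\operatorname{rank}R<N/2$, then $\id-R$ is the identity on $\ker R$, so $\sigma_{N/2}(\id-R)\ge1$. Theorem~\ref{T-sing} gives $\|\id-R\|\ga N^\omega$. It remains to prove \eqref{finup}.

\step2 For $l\le2L$ we use $\|\id_N\|\le N^{1/r}$. Otherwise let $N_0$ be the largest power of two with $LN_0<l$, and split $[N]$ into $D=N/N_0$ intervals. Take the groups $G_i\subset O(N_0)$ of Theorem~\ref{T-orth} and independent Haar elements $h_{i,1},\dots,h_{i,D}\in G_i$. The block matrix
\[
R_i=\big(h_{i,a}h_{i,a'}^{-1}\big)_{a,a'=1}^D
\]
has rank $N_0$, and the diagonal blocks of $\id-R_i$ vanish. Define $R$ by
\[
\id-R=(\id-R_L)\cdots(\id-R_1).
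\]
Then $R$ vanishes on $\bigcap_i\ker R_i$, so $\operatorname{rank}R\le LN_0<l$.

Expanding the product by blocks, we write $\id-R$ as a sum of at most $D^{L+1}$ terms, indexed by $(a_0,\dots,a_L)$ with $a_i\ne a_{i-1}$. Each term maps the interval $a_0$ to the interval $a_L$ by $\pm g_L\cdots g_1$, where $g_i=h_{i,a_i}h_{i,a_{i-1}}^{-1}$. Within one term the $g_i$ are independent and Haar distributed. The quasi-norm of $Y$ is an $\underline r$-norm. Hence
\[
\E\|\id-R\|^{\underline r}\le CD^{L+1}N_0^{\omega\underline r}(\log N_0)^C,
\]
which proves \eqref{finup}.
\end{proof}

For $\ell_p$ spaces the order in \eqref{fin} is attained by self-adjoint matrices, namely by $0$ or by a random Gram matrix, cf.\ \cite{Glu}. For Morrey spaces this fails.

\begin{proposition}
Let $p=r=1$, $0<\alpha<\frac12$ and $\alpha<\beta\le\frac32\alpha$. Then $\omega<0$. However, every self-adjoint $R$ of rank less than $N/2$ satisfies $\|\id-R\|\ga1=\|\id_N\|$.
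\end{proposition}

\begin{proof}
Here $\iota=\alpha-\beta<0$ and $\gamma'=\alpha-\frac12<0$, so $\omega<0$. It suffices to prove Proposition~\ref{P-pat} for self-adjoint $T$ with $0$ in place of $\omega$. The proof of Theorem~\ref{T-sing} then applies to $T=\id-R$.

We use Lemma~\ref{L-str}. As in \eqref{t1}, $\|T\|\gtrsim\varepsilon k_1M^\alpha$. Some interval $I$ of length $M$ contains $k_0$ points of $S_i$ for all $i$ in a set $A\subset H$ with $|A|\ga\theta M$. Let $J\subset A$ be maximal with $[1_J]_\alpha\le1$. Then $A$ is covered by disjoint intervals $I'$ with $|J\cap I'|\ge|I'|^\alpha/2$, so $|J|\ge|A|^\alpha/2$.

By self-adjointness each column in $J$ has $k_0$ entries of modulus at least $\varepsilon$ in the rows $I$. Each row contains at most $|J|$ of them. Khintchine's inequality, as in \eqref{kh}, gives $\|T\|\gtrsim\varepsilon k_0|J|^{1/2}M^{-\beta}$. Multiplying the two estimates, we obtain
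\[
\|T\|^2\ga\theta^2\varepsilon^2KM^{\frac32\alpha-\beta}\ge\theta^2\varepsilon^2K .\qedhere
\]
\end{proof}

\section{Compact embeddings of function spaces}\label{s5}
\subsection{Reduction to sequence spaces}
Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $s_i\in\mathbb R$ and $0<p_i\le u_i<\infty$. Spaces on $\Omega$ are defined by restriction. We admit any quasi-Banach spaces $A_i$ such that, for some $q>0$,
\begin{equation}\label{sand}
\mathcal N^{s_i}_{u_i,p_i,q}(\Omega)\hookrightarrow A_i\hookrightarrow\mathcal N^{s_i}_{u_i,p_i,\infty}(\Omega),\qquad i=1,2 .
\end{equation}
This covers $\mathcal N^{s_i}_{u_i,p_i,q_i}$, $\mathcal E^{s_i}_{u_i,p_i,q_i}$, $B^{s_i,\tau_i}_{p_i,q_i}$ and $F^{s_i,\tau_i}_{p_i,q_i}$ with $\tau_i=\frac1{p_i}-\frac1{u_i}$ and all $0<q_i\le\infty$, cf.\ \cite{Saw,YSY}. We may assume $q\le\min(1,p_1,p_2)$. Let $\delta$ and $\omega^*$ be as in \eqref{delta}. We always assume $\delta>\iota_+$, which is the compactness condition of \cite{HS13,HSe}.

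We use two known facts. First, $\mathcal N^s_{u,p,\infty}(\Omega)=B^{s,1/p-1/u}_{p,\infty}(\Omega)$ has a bounded linear extension operator \cite[Section~3]{GHS2}. Secondly, expansion in sufficiently smooth compactly supported orthonormal wavelets $\psi_{i,j,m}$ maps $\mathcal N^s_{u,p,q}(\mathbb R^d)$, $0<q\le\infty$, isomorphically onto the space of coefficients with
\[
\Big\|\Big\{2^{j(s+\frac d2-\frac du)}\sum_i\big\|\{\langle f,\psi_{i,j,m}\rangle\}_m\,|m_{u,p}(\mathbb Z^d)\big\|\Big\}_{j\ge0}\Big\|_q<\infty .
\]
Here the scaling functions are counted at level $0$, cf.\ \cite{Saw} and \cite[Section~2]{HSe}.

For $j\ge1$ put $N_j=2^{jd}$, $X_j=m^{N_j}_{u_1,p_1}$ and $Y_j=m^{N_j}_{u_2,p_2}$. Let $\mathcal D\{x_j\}_j=\{N_j^{-\delta}x_j\}_j$. Since $\delta>\iota_+$, the operator $\mathcal D:\ell_\infty(X_j)\to\ell_q(Y_j)$ is compact.

\begin{lemma}\label{L-tr}
There are bounded linear operators
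\begin{gather*}
U:A_1\to\ell_\infty(X_j),\qquad V:\ell_q(Y_j)\to A_2,\\
U':\ell_q(X_j)\to A_1,\qquad V':A_2\to\ell_\infty(Y_j)
\end{gather*}
such that $\id=V\mathcal DU$ and $V'\id U'=\mathcal D$.
\end{lemma}

\begin{proof}
To define $U$, extend $f$ to $\mathbb R^d$ and keep the weighted coefficients of the wavelets whose supports meet $\overline\Omega$. At level $j$ their indices lie in a bounded number of dyadic cubes with $2^{jd}$ points. Place these cubes side by side in $X_{j+j_0}$, with $j_0$ fixed and large. Let $V$ be the corresponding wavelet synthesis, followed by restriction to $\Omega$.

For $U'$ and $V'$ use, at level $j+j_0$, a dyadic cube of $N_j$ indices whose wavelets are supported in a fixed compact subset of $\Omega$. Their coefficients do not depend on the extension.

All four operators are bounded by \eqref{sand}. The quotient of the two weights at level $j$ is $2^{-jd\delta}$. So both identities hold after multiplying $V$ and $V'$ by constants.
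\end{proof}

\subsection{Approximation numbers}
\begin{theorem}\label{T-app}
Let $0<p_i\le u_i<\infty$, let $A_1,A_2$ satisfy \eqref{sand}, and let $\delta>\delta_0$ with $\delta_0$ from \eqref{d0}. Then there are $c,C>0$ such that for all $k\ge2$,
\[
c\,k^{-\delta+\omega}(\log k)^{-C}\le a_k(\id:A_1\to A_2)\le C\,k^{-\delta+\omega}(\log k)^C .
\]
The lower estimate holds for all $\delta>\iota_+$. So does the upper estimate if $\omega=\iota_+$.
\end{theorem}

\begin{proof}
Choose $j$ with $2k\le N_j\lesssim k$. Lemma~\ref{L-tr} gives $a_k(\id)\gtrsim N_j^{-\delta}a_{N_j/2}(\id_{N_j})$, and \eqref{fin} yields the lower estimate.

For the upper estimate we approximate $\mathcal D$ level by level, in the usual way. The levels with $N_j\le k$ are kept exactly. On the others we use rank less than $l_j=\lceil k(N_j/k)^{-\varepsilon}\rceil$, where $\varepsilon>0$. The total rank is $\lesssim k$. By \eqref{finup} and $\omega\le\delta_0$,
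\[
N_j^{-\delta}a_{l_j}(\id_{N_j})\lesssim k^{-\delta+\omega}(\log k)^C\,(N_j/k)^{\delta_0-\delta+\varepsilon(\delta_0-\omega)}.
\]
For small $\varepsilon$ these numbers decrease geometrically. Their $\ell_q$ sum and Lemma~\ref{L-tr} give the claim. If $\omega=\iota_+$, we simply omit all levels with $N_j>k$.
\end{proof}

\subsection{Eigenvalues}
If $T:A_2\to A_1$ is bounded, then $\id\circ T$ is a compact operator in $A_2$. We recall that, for bounded operators $B$ and $B'$ with compact products, $BB'$ and $B'B$ have the same non-zero eigenvalues with the same algebraic multiplicities \cite{Pie}. The proof is algebraic and applies to quasi-Banach spaces.

\begin{theorem}\label{T-eig}
Let $0<p_i\le u_i<\infty$ and let $A_1,A_2$ satisfy \eqref{sand}.
\begin{itemize}
\item[\bfseries\upshape(i)] If $\delta>1+4\max(1,\frac1{p_1},\frac1{p_2})$, then every bounded $T:A_2\to A_1$ satisfies
\[
|\lambda_k(\id\circ T)|\le C\,\|T:A_2\to A_1\|\;k^{-\delta-\omega^*}(\log k)^C,\qquad k\ge2 .
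\]
\item[\bfseries\upshape(ii)] For every $\delta>\iota_+$ there is a bounded $T:A_2\to A_1$ with
\[
|\lambda_k(\id\circ T)|\ge c\,k^{-\delta-\omega^*}(\log k)^{-C},\qquad k\ge2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\step1 Let $T$ have norm one. We have $\|x\|_2\le N_j^{1/2}\|x|X_j\|$ and $\|x|Y_j\|\le N_j^{1/u_2}\|x\|_2$. So under the assumption of (i), $\mathcal D^{1/2}$ maps $\ell_\infty(X_j)$ compactly into $\ell_2$, and $\ell_2$ compactly into $\ell_q(Y_j)$. By Lemma~\ref{L-tr}, $\id\circ T$ has the same non-zero eigenvalues as
\[
S=\mathcal D^{1/2}UTV\mathcal D^{1/2}:\ell_2\to\ell_2 .
\]
The blocks of $S$ are $S_{ij}=(N_iN_j)^{-\delta/2}T_{ij}$, where $\|T_{ij}:Y_j\to X_i\|\lesssim1$.

The blocks with $\min(N_i,N_j)\le k$ together form an operator of rank $\lesssim k$. For any other block put $N=\max(N_i,N_j)$ and $l=\lceil k(N/k)^{-\varepsilon}\rceil$. Padding $T_{ij}$ with zeros to size $N\times N$ does not change its norm. We apply Theorem~\ref{T-sing} with the two spaces interchanged, so that $b=2\max(1,1/p_1)$. This gives
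\[
\sigma_l(S_{ij})\lesssim k^{-\delta-\omega^*}(N/k)^{-\frac\delta2+b(1+\varepsilon)-\omega^*}(\log N)^C .
\]
Since $\omega^*\ge-\frac12$, the exponent of $N/k$ is negative for small $\varepsilon>0$. There are $\lesssim1+\log(N/k)$ such blocks for each $N$. We approximate each of them with rank less than $l$, and sum the ranks and the errors. It follows that $\sigma_k(S)\lesssim k^{-\delta-\omega^*}(\log2k)^C$ for all $k$. Weyl's inequality $|\lambda_k(S)|^k\le\prod_{l\le k}\sigma_l(S)$ proves (i).

\step2 By Theorem~\ref{T-orth} there are $g_j\in O(N_j)$ with $\|g_j:Y_j\to X_j\|\lesssim j^CN_j^{\omega^*}$. Put $c_j=j^{-C-2/q}N_j^{-\omega^*}$. Then $G=\bigoplus_jc_jg_j$ is bounded from $\ell_\infty(Y_j)$ to $\ell_q(X_j)$. Let $T=U'GV'$. By Lemma~\ref{L-tr}, $\id\circ T$ has the same non-zero eigenvalues as $\mathcal DG$. For each $j$ the latter operator has at least $N_j$ eigenvalues of modulus $c_jN_j^{-\delta}$. Taking the least $j$ with $N_j\ge k$ proves (ii).
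\end{proof}

\begin{remark}
For $p_1,p_2\ge1$ the condition in (i) reads $\delta>5$. We do not claim that the thresholds in Theorems~\ref{T-app} and~\ref{T-eig} are optimal. Some restriction is needed in Theorem~\ref{T-app}: already for $1<p_1=u_1<2<p_2=u_2$ the approximation numbers have a different rate when $\delta$ is small, cf.\ \cite[Section~2]{GHS}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ET} D.E. Edmunds and H. Triebel, \emph{Function Spaces, Entropy Numbers, Differential Operators}, Cambridge Univ. Press, 1996.
\bibitem{Glu} E.D. Gluskin, Norms of random matrices and widths of finite-dimensional sets, \emph{Mat. Sb.} 120 (1983), 180--189.
\bibitem{GHS} H.F. Gon\c calves, D.D. Haroske and L. Skrzypczak, Compact embeddings in Besov-type and Triebel-Lizorkin-type spaces on bounded domains, arXiv:2001.02046.
\bibitem{GHS2} H.F. Gon\c calves, D.D. Haroske and L. Skrzypczak, Limiting embeddings of Besov-type and Triebel-Lizorkin-type spaces on domains and an extension operator, arXiv:2109.12015.
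\bibitem{HS13} D.D. Haroske and L. Skrzypczak, Embeddings of Besov-Morrey spaces on bounded domains, \emph{Studia Math.} 218 (2013), 119--144.
\bibitem{HS19} D.D. Haroske and L. Skrzypczak, Some quantitative result on compact embeddings in smoothness Morrey spaces on bounded domains; an approach via interpolation, \emph{Banach Center Publ.} 119 (2019), 181--191.
\bibitem{HS} D.D. Haroske and L. Skrzypczak, Morrey sequence spaces: Pitt's theorem and compact embeddings, \emph{Constr. Approx.} 51 (2020), 505--535; arXiv:1807.01184.
\bibitem{HSe} D.D. Haroske and L. Skrzypczak, Entropy numbers of compact embeddings of smoothness Morrey spaces on bounded domains, arXiv:1902.04945.
\bibitem{Kah} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge Univ. Press, 1985.
\bibitem{Koe} H. K\"onig, \emph{Eigenvalue Distribution of Compact Operators}, Birkh\"auser, 1986.
\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.
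\bibitem{Liu} Z. Liu, Entropy numbers of compact embeddings between generalized Besov--Morrey spaces on bounded domains, arXiv:2612.01174.
\bibitem{MR} Yu. Malykhin and K. Ryutin, Kolmogorov widths of balls in mixed norms: the case of rigidity, arXiv:2502.20152.
\bibitem{MP} M.B. Marcus and G. Pisier, \emph{Random Fourier Series with Applications to Harmonic Analysis}, Princeton Univ. Press, 1981.
\bibitem{Pie} A. Pietsch, \emph{Eigenvalues and $s$-Numbers}, Geest \& Portig, Leipzig, 1987.
\bibitem{Saw} Y. Sawano, Wavelet characterization of Besov-Morrey and Triebel-Lizorkin-Morrey spaces, \emph{Funct. Approx. Comment. Math.} 38 (2008), 93--107.
\bibitem{YHMSY} W. Yuan, D.D. Haroske, S.D. Moura, L. Skrzypczak and D. Yang, Limiting embeddings in smoothness Morrey spaces, continuity envelopes and applications, \emph{J. Approx. Theory} 192 (2015), 306--335.
\bibitem{YSY} W. Yuan, W. Sickel and D. Yang, \emph{Morrey and Campanato Meet Besov, Lizorkin and Triebel}, Lecture Notes in Math. 2005, Springer, 2010.
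\end{thebibliography}
\end{document}
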